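# Tight Approximability of Independent Set and Coloring on Graphs of Bounded Twin-Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Dumas and Duron proved that, under the Exponential-Time Hypothesis (ETH), Max Independent Set and Min Coloring have no polynomial-time $n^{\gamma/(\log\log n)^2}$-approximation on graphs of twin-width 4. We determine the true threshold. Under the ETH, for every $d\ge4$, the best polynomial-time ratio for both problems on graphs given with a $d$-sequence is $n^{\Theta(\log d/\log\log n)}$, with absolute implied constants. We also prove that every constant-factor approximation is NP-hard at twin-width 4. The main tool is a PCP theorem whose constraint graphs are iterated 2-lifts of graphs of constant size.

## 1. Introduction

Logarithms are in base 2, and MIS stands for Max Independent Set.

### Previous results

Bergé, Bonnet, Déprés and Watrigant [2] gave polynomial-time approximation algorithms for MIS and Min Coloring on graphs given with a $d$-sequence. As noted in [1], their ratio is $n^{c_d/\log\log n}$ for a constant $c_d$ depending on $d$. For MIS they also obtained ratio $O_d(1)^{2^q-1}$ in time $2^{O_{d,q}(n^{2^{-q}})}$.

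The best previous lower bound is the main theorem of Bonnet, Dumas and Duron [1]. Under the ETH, it excludes ratio $n^{\gamma/(\log\log n)^2}$ for both problems on graphs given with a 4-sequence. They left open whether matching bounds can be obtained, and whether a polynomial-time approximation scheme (PTAS) for MIS can be excluded assuming only $\mathrm P\ne\mathrm{NP}$. The existence of a PTAS for Min Dominating Set was left open in [2].

### New results

We settle these three questions, and also find the optimal dependence on $d$. Our quantitative lower bounds use the following hypothesis.

> **(H)** There is $\delta>0$ such that 3-SAT instances of size $N$ cannot be decided in time $2^{O(N^\delta)}$.

The ETH implies (H) with $\delta=1/4$, since a formula with $v$ variables and no repeated clause has size $O(v^3\log v)$.

**Theorem 1.**

(a) Assume (H). There is $\gamma>0$ such that, for every $d\ge4$, neither MIS nor Min Coloring has a polynomial-time $n^{\gamma\log d/\log\log n}$-approximation on $n$-vertex graphs given with a $d$-sequence.

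(b) For every fixed $d\ge1$, both problems have a polynomial-time $n^{4\log(d+1)/\log\log n}$-approximation on such inputs.

**Theorem 2.** On graphs given with a 4-sequence, it is NP-hard to approximate MIS or Min Coloring within any constant factor. Unless $\mathrm P=\mathrm{NP}$, none of MIS, Min Vertex Cover and Min Dominating Set has a PTAS on these inputs, even when the maximum degree is bounded by a suitable absolute constant.

**Theorem 3.** Fix $d\ge4$ and $r\ge d$, and consider graphs given with a $d$-sequence.

(a) Under (H), neither MIS nor Min Coloring has an $r$-approximation in time $2^{O(n^{\gamma\log d/\log r})}$, where $\gamma$ is the constant of Theorem 1.

(b) MIS has an $r$-approximation in time $2^{O(n^{\log(d+1)/\log r})}$.

Section 7 shows that Theorem 1(a) does not extend to $d=3$.

### Method

The reduction in [1] obtains bounded twin-width by subdividing every edge $\Theta(\log N)$ times. This shrinks the gap to $1/\Theta(\log N)$, which causes the extra factor $\log\log n$. We instead construct instances with a constant gap.

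We use constraint graphs obtained from a base graph by repeated 2-lifts, and alternate two operations.

- *Routing* replaces a base of size $m$ by one of size $O(\log m)$. It loses a factor $O(\log m)$ in the gap.
- *Gap amplification* restores the gap. It can be carried out so that it preserves the lifts and enlarges the base only to $(\log m)^{O(1)}$.

Iterating gives a base of constant size and a constant gap. Subdivisions of constant length then reduce the twin-width to 4.

Gap amplification is due to Dinur [6]. Routing has long been used to give PCPs structure; see for example [7, 8]. That iterated 2-lifts of a fixed graph have bounded twin-width was observed in [3]. The final passage through triangle subdivisions and lexicographic powers follows [1].

## 2. Preliminaries

### Twin-width

Two parts of a vertex partition *touch* if some edge joins them. They are *red neighbors* if they touch but are not complete to each other. A *$d$-sequence* starts from the partition into singletons and merges two parts at a time until one remains, so that every part always has at most $d$ red neighbors. The twin-width is the least $d$ for which a $d$-sequence exists. A $d$-sequence restricts to a $d$-sequence of any induced subgraph.

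The lexicographic power $G^{[k]}$ has vertex set $V(G)^k$. Two tuples are adjacent if they are adjacent in the first coordinate where they differ. Coloring coordinatewise gives $\chi(G^{[k]})\le\chi(G)^k$. By [4, Lemmas 7.11 and 7.12], $\alpha(G^{[k]})=\alpha(G)^k$, and a $d$-sequence of $G$ yields one of $G^{[k]}$ in time polynomial in $|V(G)|^k$.

### Triangular permutations

Let $X_h=\mathbb F_2^h$. A permutation $g$ of $X_h$ is *triangular* if, for each $j$, the first $j$ bits of $gx$ depend only on the first $j$ bits of $x$. It then induces a triangular permutation of each $X_j$, $j\le h$. The triangular permutations form a group $\mathcal T_h$, which contains all translations.

A permutation of $X_k\times X_h$ is *fibred* if it has the form
$$(y,x)\mapsto(\pi y,\;g_yx),$$
where $\pi$ is any permutation of $X_k$ and every $g_y$ is in $\mathcal T_h$. The fibred permutations form a group. The elements of $\mathcal T_{k+h}$ are exactly the fibred permutations with $\pi\in\mathcal T_k$. All permutations are stored as tables.

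Inner products of functions use the uniform probability measure, and $\Pi$ denotes the projection onto constant functions.

Expanders made from iterated 2-lifts were constructed by Bilu and Linial [9]. The form we need follows from the zig-zag construction [10].

**Lemma 4.** Let $D=2^{26}$. For every $h\ge0$, one can compute in time $2^{O(h)}$ elements $z_1,\dots,z_D\in\mathcal T_h$ such that the operator $Mf(x)=\mathbb E_s f(z_sx)$ satisfies $\|M-\Pi\|\le1/2$.

*Proof.* Fix a list $A$ of $2^{13}$ vectors of $X_{52}$ on which every nontrivial character has mean of absolute value at most $1/8$. Such a list exists: by Hoeffding's inequality, a random list fails with probability at most $2^{52}\cdot2e^{-64}<1$.

The case $h=0$ is trivial. Given a solution for $h$, index the $D^2=2^{52}$ products $z_sz_{s'}$ as $g_y$, for $y\in X_{52}$. On $X_{52}\times X_h$, take the $D$ triangular permutations
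$$(y,x)\mapsto(y+a+a',\;g_{y+a}x),\qquad a,a'\in A.$$
Their operator is $HUH$, where $Hf(y,x)=\mathbb E_{a\in A} f(y+a,x)$ and $Uf(y,x)=f(y,g_yx)$.

Let $E$ be the operator that averages over $y$. Then $\|H-E\|\le1/8$, so $\|HUH-EUE\|\le1/4$. The operator $EUE$ averages over $y$ and applies $M^2$ in $x$. Hence $\|EUE-\Pi\|\le\|(M-\Pi)^2\|\le1/4$. This solves the case $h+52$.

For general $h$, solve the next multiple of 52 and take the induced permutations on the first $h$ bits. This restricts $M-\Pi$ to an invariant subspace. ∎

## 3. A PCP theorem on iterated 2-lifts

An *instance of height $h$* over an alphabet $\Lambda$ consists of:

- a directed multigraph $(V,E)$, called the *base*, with $E\neq\emptyset$, loops allowed, and isolated vertices discarded;
- a permutation $g_e\in\mathcal T_h$ for each arc $e$;
- a relation $R_{e,x}\subseteq\Lambda^2$ for each $e\in E$ and $x\in X_h$.

Its variables are the elements of $V\times X_h$. For an arc $e$ from $u$ to $v$, the constraint $(e,x)$ on an assignment $a$ is
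$$\big(a(u,x),\,a(v,g_ex)\big)\in R_{e,x}.$$
The *width* of the instance is $|E|$. We write $\operatorname{unsat}(I)$ for the minimum fraction of violated constraints. A constraint is *trivial* if its relation is $\Lambda^2$. Unless stated otherwise, the alphabet is $\Sigma=\{0,1\}^{10}$, of size $Q=2^{10}$.

**Theorem 5.** There are constants $m_0$ and $\varepsilon_0>0$, and a polynomial-time map from 3-CNF formulas $\varphi$ to instances $I$ of width at most $m_0$, such that:

- if $\varphi$ is satisfiable, then $\operatorname{unsat}(I)=0$;
- otherwise, $\operatorname{unsat}(I)\ge\varepsilon_0$.

In this section, a *transformation* $I\mapsto I'$ is a polynomial-time map that sends satisfiable instances to satisfiable instances.

### 3.1 Regularization

Put $\Delta=4D+2$. A *regular $(k,h)$-instance* has variable set $\Omega=X_k\times X_h$ and fibred permutations $\sigma_1,\dots,\sigma_\Delta$. For each $(\omega,s)\in\Omega\times[\Delta]$ it has a constraint $(a(\omega),a(\sigma_s\omega))\in R_{\omega,s}$. We require that:

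- there is an involution $s\mapsto\bar s$ with $\sigma_{\bar s}=\sigma_s^{-1}$;
- the operator $Pf(\omega)=\mathbb E_sf(\sigma_s\omega)$ satisfies $\|P-\Pi\|\le4/5$.

This is an instance of height $h$, with one arc for each $(y,s)\in X_k\times[\Delta]$.

**Lemma 6.** An instance $I$ of height $h$ and width $m$ can be transformed into a regular $(k,h)$-instance $I'$ with $2\le2^k\le8m$ and $\operatorname{unsat}(I')\ge\operatorname{unsat}(I)/(8\Delta)$.

*Proof.* For each arc $e$ from $u$ to $v$, put an element $(e,0)$ in a set $K_u$ and an element $(e,1)$ in a set $K_v$. Call these sets *clouds*. Pad each cloud with dummy elements to the next power of two. Then add dummy singleton clouds until the total size is a power of two, say $2^k$. We have $2\le2^k\le8m$. Identify the union of the clouds with $X_k$.

Use the following $2D+1$ fibred permutations.

1. One permutation swaps $((e,0),x)$ with $((e,1),g_ex)$ and fixes the dummies. Its relation at $((e,0),x)$ is $R_{e,x}$. Its other constraints are trivial.
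2. Next, $D$ permutations leave $x$ unchanged and act on each cloud by the permutations of Lemma 4 for that cloud's size. Their constraints are equalities.
3. Finally, $D$ permutations are given by Lemma 4 on $X_{k+h}$. Their constraints are trivial.

Add the inverses of all these permutations, with trivial constraints. The permutations of type 3 and their inverses give $\|P-\Pi\|\le1-D/\Delta\le4/5$. A satisfying assignment of $I$ extends by copying $a(v,x)$ to $K_v\times\{x\}$.

Now take any assignment of $I'$. Let $a(v,x)$ be a most frequent value on $K_v\times\{x\}$, and call the variables there with another value *deviant*. Let $p_c$ be the frequency of value $c$ on this set, and put $p=\max_cp_c$. By Lemma 4, the fraction of satisfied type 2 constraints on the set is at most
$$\sum_c\Big(p_c^2+\tfrac12p_c(1-p_c)\Big)\le\frac{1+p}2.$$
So at least $D|K_v|(1-p)/2$ of them are violated. This is at least the number of deviant variables in the set.

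The nontrivial type 1 constraints involve pairwise disjoint pairs of variables. Each constraint of $I$ violated by $a$ corresponds to one of them that is violated or has a deviant variable. Thus the assignment of $I'$ violates at least $\operatorname{unsat}(I)\,m2^h$ constraints, out of at most $8\Delta m2^h$. ∎

### 3.2 Powering

We use walks of random length, as in Radhakrishnan's version of Dinur's argument [11].

**Lemma 7.** Fix an integer $t\ge1$. A regular $(k,h)$-instance $I$ can be transformed into an instance $I'$ of height $h$ and width $2t\Delta^{2t}2^k$, over an alphabet depending only on $t$, such that
$$\operatorname{unsat}(I')\ge\frac{\min\{t\cdot\operatorname{unsat}(I),\,1\}}{104\,Q^4}.$$

*Proof.* For a word $w=s_1\cdots s_\ell$ over $[\Delta]$, put $\sigma_w=\sigma_{s_\ell}\cdots\sigma_{s_1}$ and $\bar w=\bar s_\ell\cdots\bar s_1$. Then $\sigma_{\bar w}=\sigma_w^{-1}$. A new label $A(\omega)$ is a function from words of length less than $t$ to $\Sigma$.

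There is one constraint for each choice of $\omega_0\in\Omega$, $\ell\in[2t]$ and $s_1,\dots,s_{2t}\in[\Delta]$. Put $\omega_i=\sigma_{s_i}\omega_{i-1}$. The constraint is on $(\omega_0,\omega_\ell)$. It requires that, for each factorization $s_1\cdots s_\ell=usv$ with $s$ a letter and $|u|,|v|<t$,
$$\big(A(\omega_0)(u),\;A(\omega_\ell)(\bar v)\big)\in R_{\omega_{|u|},s}.\tag{1}$$
Every $\sigma_w$ is fibred. So this is an instance of height $h$, with arcs indexed by $(y,\ell,s_1,\dots,s_{2t})$. If $a$ satisfies $I$, then $A(\omega)(w)=a(\sigma_w\omega)$ satisfies $I'$.

For soundness, fix $A$ and define
$$p_i(\omega,c)=\Pr_{w\in[\Delta]^i}\big[A(\sigma_w\omega)(\bar w)=c\big].$$
Choose $a(\omega)$ so that $\sum_{i=0}^{t-1}p_i(\omega,a(\omega))\ge t/Q$, and abbreviate $p_i(\omega)=p_i(\omega,a(\omega))$. Let $F\subseteq\Omega\times[\Delta]$ be the set of constraints violated by $a$. Its density $\phi$ is at least $\operatorname{unsat}(I)$, and we may assume $\phi>0$.

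For a random constraint of $I'$, let $Z$ count the factorizations for which $(\omega_{|u|},s)\in F$ and the pair in (1) equals $(a(\omega_{|u|}),a(\omega_{|u|+1}))$. If $Z>0$, the constraint is violated.

*First moment.* Fix $|u|=i$ and $|v|=j$. The pair $(\omega_i,s_{i+1})$ is uniform. Conditioned on it, $u$ and $v$ are independent uniform words. Therefore
$$\mathbb EZ=\frac{\phi}{2t}\;\mathbb E_{(\omega,s)\in F}\sum_{0\le i,j<t}p_i(\omega)\,p_j(\sigma_s\omega)\ \ge\ \frac{t\phi}{2Q^2}.$$

*Second moment.* Call step $i\in[2t]$ *bad* if $(\omega_{i-1},s_i)\in F$. Then $Z$ is at most the number of bad steps. Put
$$f(\omega)=\Pr_s[(\sigma_s^{-1}\omega,s)\in F],\qquad f'(\omega)=\Pr_s[(\omega,s)\in F].$$
Both functions have mean $\phi$ and squared norm at most $\phi$. So steps $i<j$ are both bad with probability
$$\langle f,P^{j-i-1}f'\rangle\le\phi^2+(4/5)^{j-i-1}\phi.$$
Summing gives $\mathbb EZ^2\le2t\phi+(2t\phi)^2+20t\phi$. Hence
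$$\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{t\phi}{8Q^4(11+2t\phi)}\ge\frac{\min\{t\phi,1\}}{104\,Q^4}.\qquad∎$$

### 3.3 Alphabet reduction

The relations $R_{e,x}$ vary with $x$, but the positions queried by our test must not, or the lift structure would be lost. We therefore include the relation itself in the encoded witness. The encoding is the long code [12].

**Lemma 8.** Fix an alphabet $\Lambda$. An instance $I$ over $\Lambda$ of height $h$ and width $m$ can be transformed into an instance $I'$ over $\Sigma$ of height $h$ and width $O_\Lambda(m)$, with $\operatorname{unsat}(I')\ge\operatorname{unsat}(I)/200$.

*Proof.* Let $\mathcal R$ be the set of binary relations on $\Lambda$, and let
$$U=\{(\alpha,\beta,R):R\in\mathcal R,\ (\alpha,\beta)\in R\}.$$
The long code of an element $z$ of a set $Y$ is the table $f\mapsto f(z)$ on $\mathbb F_2^Y$. Distinct long codes have relative distance $1/2$.

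Give each variable a table $S_{v,x}:\mathbb F_2^\Lambda\to\mathbb F_2$, and each constraint a table $T_{e,x}:\mathbb F_2^U\to\mathbb F_2$. A *seed* $\xi$ consists of $f,f',r\in\mathbb F_2^U$, $p\in\mathbb F_2^\Lambda$ and $q\in\mathbb F_2^{\mathcal R}$. Let $p_1,p_2,q_3\in\mathbb F_2^U$ send $(\alpha,\beta,R)$ to $p(\alpha),p(\beta),q(R)$, respectively. For an arc $e$ from $u$ to $v$, the test $(e,x,\xi)$ checks the following equations, where $T=T_{e,x}$:
$$
\begin{aligned}
T(f)+T(f')&=T(f+f'),\\
T(r+ff')+T(r)&=T(f)\,T(f'),\\
T(r+q_3)+T(r)&=q(R_{e,x}),\\
T(r+p_1)+T(r)&=S_{u,x}(p),\\
T(r+p_2)+T(r)&=S_{v,g_ex}(p).
\end{aligned}
$$
It reads ten entries. If $a$ satisfies $I$, then the long codes of the values of $a$ and of the triples $(a(u,x),a(v,g_ex),R_{e,x})$ pass every test.

Given arbitrary tables, decode each $S_{v,x}$ to a symbol with a nearest long code. Suppose that the tests for $(e,x)$ reject a fraction $\rho<1/20$ of the seeds. We show that the decoded assignment satisfies $(e,x)$.

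Let $\tau=(-1)^T$. The Fourier analysis of the linearity test [13] gives
$$1-2\rho\le\mathbb E\,\tau(f)\tau(f')\tau(f+f')=\sum_{Z\subseteq U}\hat\tau(Z)^3\le\max_Z\hat\tau(Z).$$
So $T$ is within distance $\rho$ of a linear function $L(f)=\sum_{z\in Z}f(z)$. Each query to $T$ is uniformly distributed, so replacing $T$ by $L$ in an equation adds at most $\rho$ per query to its failure probability.

- By the second equation, the bilinear form $L(ff')+L(f)L(f')$ is nonzero with probability at most $5\rho<1/4$. A nonzero bilinear form over $\mathbb F_2$ is nonzero with probability at least $1/4$, so this form vanishes. Applying it to the indicators of two distinct points shows that $|Z|\le1$.
- By the third equation, $L(q_3)\ne q(R_{e,x})$ with probability at most $3\rho<1/2$. Hence $Z=\{(\alpha,\beta,R_{e,x})\}$ for some $(\alpha,\beta)\in R_{e,x}$.
- By the last two equations, $S_{u,x}$ and $S_{v,g_ex}$ are within distance $3\rho<1/4$ of the long codes of $\alpha$ and $\beta$. They therefore decode to $\alpha$ and $\beta$.

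It follows that at least a fraction $\operatorname{unsat}(I)/20$ of all tests reject.

The base of $I'$ has vertices $(v,p)$, $(e,f)$ and $(e,\xi)$. At position $x$, the labels of the first two kinds hold $S_{v,x}(p)$ and $T_{e,x}(f)$ in their first bit. From $(e,\xi)$ there are ten arcs, one for each entry read. Their heads do not depend on $x$. The arc for the entry $S_{v,g_ex}(p)$ carries $g_e$, and the other nine carry the identity.

At position $x$, the $i$th arc requires that its tail's ten-bit label passes the test $(e,x,\xi)$, and that the $i$th bit of this label equals the first bit of its head's label. An accepting test lets all ten constraints be satisfied. A rejecting test forces at least one violation. ∎

**Corollary 9.** There are constants $C_0\ge2$ and $\varepsilon_0>0$ such that an instance $I$ of height $h$ and width $m$ can be transformed into an instance $I'$ of height $h$ and width at most $C_0m$, with
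$$\operatorname{unsat}(I')\ge\min\{2\operatorname{unsat}(I),\ \varepsilon_0\}.$$

*Proof.* Apply Lemmas 6, 7 and 8, with $\varepsilon_0=1/(20800\,Q^4)$ and $t=16\Delta/\varepsilon_0$. ∎

### 3.4 Shrinking the base

We use Beneš's routing theorem [14]. Every permutation of $X_k$, $k\ge1$, is a product $\beta_{2k-1}\cdots\beta_1$ of permutations, where $\beta_j$ can change only bit $\min\{j,2k-j\}$. The factors can be computed in time $2^{O(k)}$.

**Lemma 10.** A regular $(k,h)$-instance $I$ with $k\ge1$ can be transformed into an instance $I'$ of height $k+h$ and width at most $4\Delta k$, with $\operatorname{unsat}(I')\ge\operatorname{unsat}(I)/(4k)$.

*Proof.* Write $\sigma_s(y,x)=(\pi_sy,g_{s,y}x)$. The map $\tau_s(y,x)=(y,g_{s,y}x)$ belongs to $\mathcal T_{k+h}$. Factoring $\pi_s$ gives
$$\sigma_s=\beta_{s,2k-1}\cdots\beta_{s,1}\tau_s,$$
where each $\beta_{s,j}$ is a permutation of $\Omega=X_{k+h}$ that can change only one specified bit.

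The new base has a vertex $o$ and vertices $(s,j)$ for $s\in[\Delta]$ and $0\le j\le2k-2$. We use $(s,2k-1)$ as another name for $o$. For each $s$, add the following arcs.

- One arc goes from $o$ to $(s,0)$. It carries $\tau_s$, and its relation at $\omega$ is $R_{\omega,s}$.
- For each $j\in[2k-1]$, two arcs go from $(s,j-1)$ to $(s,j)$. One carries the identity. The other carries the translation that flips the bit specified for $\beta_{s,j}$. At each $\omega$, exactly one of these two permutations sends $\omega$ to $\beta_{s,j}\omega$. That arc gets the equality relation at $\omega$, and the other gets the trivial relation.

All these permutations are triangular, and the width is $\Delta(4k-1)$.

Since $\tau_s$ and the $\beta_{s,j}$ are bijections, the nontrivial constraints form internally disjoint paths, one from $(o,\omega)$ to $(o,\sigma_s\omega)$ for each $(\omega,s)$. Each path consists of $R_{\omega,s}$ followed by equalities. So satisfying assignments extend to $I'$. Conversely, each constraint of $I$ violated by the values on $\{o\}\times\Omega$ forces a violation on its own path. The number of constraints grows by a factor less than $4k$. ∎

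### 3.5 Proof of Theorem 5

Call an instance *good* if it satisfies the two conclusions of Theorem 5 for $\varphi$, whatever its width.

The standard reduction to 3-Coloring gives an instance of height 0 and width $m=N^{O(1)}$ that is satisfiable exactly when $\varphi$ is. Its unsat value is 0 or at least $1/m$. Applying Corollary 9 $\lceil\log m\rceil$ times gives a good instance of height 0 and width $m_1=N^{O(1)}$.

A *round* starts from a good instance of height $h$ and width $m$. First apply Lemmas 6 and 10. The result has height $h+k$, where $2^k\le8m$, and width at most $4\Delta k$. If $\varphi$ is unsatisfiable, its unsat value is at least $\varepsilon_0/(32\Delta k)$. Then apply Corollary 9 $\lceil\log(32\Delta k)\rceil$ times. This gives a good instance of height $h+k$ and width at most
$$4\Delta k\,C_0^{\lceil\log(32\Delta k)\rceil}\le(\log 8m)^{O(1)}.$$

Choose a constant $m_0\ge8$ so that this bound is at most $\sqrt m$ whenever $m>m_0$. Perform rounds until the width is at most $m_0$.

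A round that starts at width $m$ multiplies $2^h$ by at most $8m\le m^2$. Hence, throughout the process,
$$2^h\le m_1^{2(1+1/2+1/4+\cdots)}=m_1^4.$$
All widths are $O(m_1)$, so every intermediate instance has polynomial size. There are $O(\log\log m_1)$ rounds, so the total time is polynomial. ∎

## 4. Hard graphs of small twin-width

### 4.1 Triangular graphs

A graph is *$b$-triangular* if its vertex set is a subset of some $X_h$ and there are $g_1,\dots,g_b\in\mathcal T_h$ such that every edge has the form $\{x,g_ix\}$. Its maximum degree is at most $2b$. Our constructions always compute these permutations.

**Lemma 11.** Suppose that $V(G)\subseteq A\times X_h$ and that every edge has the form $\{(a,x),(a',gx)\}$, with $g$ in a given set of $b$ elements of $\mathcal T_h$. Then $G$ is $2|A|b$-triangular.

*Proof.* Embed $A$ in $X_k$ with $2^k\le2|A|$. Use the maps $(y,x)\mapsto(y+c,gx)$ for $c\in X_k$. ∎

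The *$L$-subdivision* of a graph replaces every edge by a path with $L$ internal vertices.

**Lemma 12.** Let $G$ be $b$-triangular. Then:

(a) $G$ has a $4b$-sequence;

(b) for every even $L\ge8b$, the $L$-subdivision of $G$ has a 4-sequence.

Both sequences can be computed in time polynomial in $2^h$, $b$ and $L$.

*Proof.* (a) This is the argument of [3]. Add isolated vertices so that $V(G)=X_h$. For $j=h,\dots,1$, pass from the partition by prefixes of length $j$ to the partition by prefixes of length $j-1$, merging one pair at a time. The neighbors of a prefix class lie in its $2b$ images under the $g_i^{\pm1}$. Each image is a prefix class of the same length, so it meets at most two current parts.

(b) Put $K=L/2$. Let $W$ be the tree with a center and $2b$ legs $p_{i,1},\dots,p_{i,K}$, numbered outward. Take one copy of $W$ for each $x\in X_h$. For each $i\in[b]$, join the tip of leg $2i-1$ in copy $x$ to the tip of leg $2i$ in copy $g_ix$. The resulting graph contains the $L$-subdivision of $G$ as an induced subgraph. We contract it in three phases.

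*Phase 1: fold each copy of $W$.* Let $c_j$ denote the part containing $p_{2b,j}$. Process the legs in the order $i=2b-1,\dots,1$. For leg $i$, merge $p_{i,j}$ into $c_j$ for $j=1,\dots,2i$, in this order.

Each part consists of vertices of one copy at the same depth. So a center has no red neighbors. A part $c_j$ touches its two neighbors along the original path. It touches a further vertex $p_{i,j+1}$ only in two cases:

- leg $i$ is finished and $j=2i$;
- leg $i$ is being processed and $p_{i,j}$ was merged last.

The order of processing prevents both cases from occurring for the same $j$ with different legs. Thus every part other than a center touches at most three parts.

Each copy has now become the same tree $W'$ of maximum degree 3. Its vertices of degree 3 are $c_2,c_4,\dots,c_{4b-2}$, which are pairwise nonadjacent. Since $K\ge4b$, the tips are still leaves of $W'$. From now on we bound degrees in the graph of touching parts, which also bounds red degrees.

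*Phase 2: undo the lifts.* Let $F_j$ consist of one copy of $W'$ for each $x\in X_j$, with the tips joined according to the permutations induced by the $g_i$ on $X_j$. The current graph is $F_h$. Identifying $(w,x0)$ with $(w,x1)$, for all $w\in W'$ and $x\in X_{j-1}$, turns $F_j$ into $F_{j-1}$.

First merge the pairs whose vertices have degree at most 2 in $F_j$. Each merged part has degree at most 4, and a merge never increases the degree of another part. After this, the two vertices of each remaining pair have the same three neighbors, so merging them gives degree 3. Repeating for $j=h,\dots,1$ reaches $F_0$.

*Phase 3: contract $F_0$.* This graph has maximum degree 3. It is a tree plus $b$ edges whose fundamental cycles are vertex-disjoint, so it is outerplanar. Repeatedly contract an edge at a vertex of degree at most 2. Such a vertex always exists, since outerplanarity is preserved. These contractions do not increase the maximum degree. ∎

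### 4.2 A gap for 3-coloring

**Lemma 13.** There are constants $b$ and $\eta>0$, and a polynomial-time map from formulas $\varphi$ to $b$-triangular graphs $H$ with $V(H)=X_h$ for some $h$, such that:

- if $\varphi$ is satisfiable, then $H$ is 3-colorable;
- otherwise, every 3-colorable induced subgraph of $H$ has at most $(1-\eta)2^h$ vertices.

*Proof.* Take the instance of Theorem 5, of height $h'$ and width $m\le m_0$. We use the textbook 3-coloring gadgets, with a separate palette for each variable.

A variable gadget has a palette triangle $\mathsf T,\mathsf F,\mathsf N$. For each of the ten bits, it has two literal vertices that form a triangle with $\mathsf N$. A proper 3-coloring of the gadget encodes a symbol of $\Sigma$, relative to its palette.

A constraint gadget first forces corresponding palette vertices of its two variables to have equal colors. To force two vertices to have equal colors, join both to both ends of a new edge.

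Next, write the relation as a CNF formula in 20 bits, of bounded size. Evaluate each clause by a chain of OR gates, and join the last output to $\mathsf F$. An OR gate is a new triangle with two vertices joined to the respective inputs and the third vertex, the output, joined to $\mathsf N$. Its output can always be colored with the OR of the inputs, and must be false when both inputs are false. Thus proper colorings of the two variable gadgets extend to the constraint gadget exactly when their palettes agree and their symbols satisfy the relation.

Place the gadgets of the variables $(v,x)$ and the constraints $(e,x)$ in $X_a\times\{x\}$, for a large enough absolute constant $a$. Leave unused vertices isolated, and put $h=a+h'$. Lemma 11, applied with the identity and the $g_e$, shows that $H$ is $O(1)$-triangular. If $\varphi$ is satisfiable, then $H$ is 3-colorable.

Now suppose that deleting $s$ vertices makes $H$ 3-colorable. Call a constraint *spoiled* if its gadget, or the gadget of one of its variables, loses a vertex. At most $2ms$ constraints are spoiled, and the coloring yields an assignment that satisfies all the others. If $\varphi$ is unsatisfiable, then $2ms\ge\varepsilon_0m2^{h'}$. Take $\eta=\varepsilon_0/2^{a+1}$. ∎

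As in [1], let $J$ be the graph on $[3]\times X_h$ in which $(i,x)$ and $(i',x')$ are adjacent if $x=x'$ and $i\ne i'$, or if $i=i'$ and $xx'\in E(H)$. By Lemma 11, $J$ is $b'$-triangular with $b'=6(b+1)$. In particular, $|E(J)|=O(2^h)$.

A proper 3-coloring $\mu$ of $H$ gives the proper coloring $(i,x)\mapsto i+\mu(x)\bmod3$ of $J$. An independent set of $J$ has at most one vertex over each $x$, and its projection induces a 3-colorable subgraph of $H$. Consequently,
$$
\begin{array}{ll}
\chi(J)\le3\ \text{ and }\ \alpha(J)=2^h&\text{if $\varphi$ is satisfiable},\\[2pt]
\alpha(J)\le(1-\eta)2^h&\text{otherwise.}
\end{array}\tag{2}
$$

### 4.3 A gap of $d^{\Omega(1)}$ at twin-width $d$

**Proposition 14.** There are absolute constants $\theta\in(0,1]$ and $c\ge1$ with the following property. For each fixed $d\ge4$ there are an integer $q$ and a polynomial-time map from formulas $\varphi$ of size $N$ to graphs $G$ with a $d$-sequence, such that:

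- $2\le|V(G)|\le N^c$ for all sufficiently large $N$;
- if $\varphi$ is satisfiable, then $\chi(G)\le q$;
- otherwise, $\alpha(G)\le d^{-\theta}|V(G)|/q$.

For $d=4$ we have $q=3$, and $G$ has bounded maximum degree.

*Proof.* We give one construction for small $d$ and another for large $d$.

*Construction for twin-width 4.* Put $K=4b'$. Replace each edge $uv$ of $J$ by a path $u,p_1,\dots,p_{2K},v$. For each odd $i$, add a true twin of $p_i$, that is, a vertex with the same closed neighborhood. This is the triangle subdivision used in [1], now of constant length. Merging the twins creates no red edge, so Lemma 12(b) gives a 4-sequence. The graph has bounded degree, and
$$|V(G)|=3\big(2^h+K|E(J)|\big).$$

A 3-coloring of $J$ extends to $G$. Give each even-indexed $p_i$ the color of $u$, and give each pair of twins the other two colors.

An independent set of $G$ contains at most $K$ of the new vertices of an edge $uv$, and at most $K-1$ if it contains both $u$ and $v$. Deleting one end of each edge of the latter kind makes its original vertices independent in $J$. Therefore $\alpha(G)\le\alpha(J)+K|E(J)|$. If $\varphi$ is unsatisfiable, (2) now gives $\alpha(G)\le(1-\eta')|V(G)|/3$ for an absolute constant $\eta'>0$.

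*Construction for large twin-width.* We use a derandomized graph product [15], with the expander of Lemma 4 on $X_h$. For $t\ge1$, the vertices of $G_t$ are the triples
$$(\mathbf c,w,x)\in[3]^{t+1}\times[D]^t\times X_h.$$
Such a triple defines a walk $x_0=x$, $x_i=z_{w_i}x_{i-1}$. For $0\le i\le t$, its $i$th *coordinate* is $(c_i,x_i)\in V(J)$. Two vertices are adjacent if, for some $i$, their $i$th coordinates are adjacent in $J$. Put $q=3^{t+1}$. If $\varphi$ is satisfiable, coloring coordinatewise gives $\chi(G_t)\le q$.

Suppose that $\varphi$ is unsatisfiable, and let $S$ be independent in $G_t$. The $i$th coordinates of its members form an independent set of $J$. The projection $A_i\subseteq X_h$ of this set has density at most $1-\eta$. For each $(w,x)$, at most one $\mathbf c$ gives a member of $S$, and then $x_i\in A_i$ for all $i$.

Let $E_i$ be multiplication by the indicator of $A_i$. The operator $2M-\Pi$ fixes the constants and acts as $2(M-\Pi)$ on their orthogonal complement, which it preserves. So it has norm at most 1. Writing $M=\frac12\Pi+\frac12(2M-\Pi)$ gives
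$$\|E_{i-1}ME_i\|\le\tfrac12(1-\eta)+\tfrac12=1-\eta/2.$$
Hence
$$\frac{|S|}{|V(G_t)|/q}\le\Pr[\forall i:\ x_i\in A_i]=\langle\mathbf 1,E_0ME_1\cdots ME_t\mathbf 1\rangle\le(1-\eta/2)^t.$$

To bound the twin-width, write $z_{w,i}=z_{w_i}\cdots z_{w_1}$. Suppose that $(\mathbf c,w,x)$ and $(\mathbf c',w',x')$ are adjacent. After possibly swapping them, we have $x'=z_{w',i}^{-1}\,g\,z_{w,i}\,x$ for some $i$, where $g$ is the identity or one of the $b$ permutations of $H$. There are at most $(t+1)(b+1)D^{2t}$ such products, all triangular. By Lemmas 11 and 12(a), we can compute a $C_1^t$-sequence of $G_t$, for an absolute constant $C_1>4$.

*Choice of construction.* For $4\le d<C_1$, use the first construction. For $d\ge C_1$, use $G_t$ with
$$t=\lfloor\log d/\log C_1\rfloor\ge\log d/(2\log C_1).$$
A sufficiently small absolute $\theta$ works in both cases. Both graphs have $O_d(2^h)$ vertices, and $2^h$ is bounded by a fixed polynomial in $N$. ∎

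## 5. Proofs of the lower bounds

Take $G$ from Proposition 14, and let $n=|V(G)|^k$ be the number of vertices of $G^{[k]}$. This graph comes with a $d$-sequence. Using $\alpha\chi\ge n$, we obtain:

- if $\varphi$ is satisfiable, then $\chi(G^{[k]})\le q^k$ and $\alpha(G^{[k]})\ge n/q^k$;
- otherwise, $\chi(G^{[k]})\ge d^{\theta k}q^k$ and $\alpha(G^{[k]})\le d^{-\theta k}n/q^k$.

So an approximation for either problem with ratio less than $d^{\theta k}$ decides $\varphi$. Under (H), set $\gamma=\theta\delta/(3c)$.

**Proof of Theorem 1(a).** Take $k=\lceil N^{\delta/2}\rceil$. Then $k\le\log n\le ck\log N$, and so $\log\log n\ge(\delta/2)\log N$. It follows that
$$n^{\gamma\log d/\log\log n}=d^{\gamma\log n/\log\log n}\le d^{2\gamma ck/\delta}=d^{2\theta k/3}<d^{\theta k}.$$
A polynomial-time algorithm with this ratio would decide $\varphi$ in time $2^{O(N^{\delta/2}\log N)}$, contradicting (H). ∎

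**Proof of Theorem 3(a).** Take $k=\lceil2\log r/(\theta\log d)\rceil$, so that $d^{\theta k}>r$. Since $r\ge d$ and $\theta\le1$, we have $k\le3\log r/(\theta\log d)$. The reduction takes polynomial time, and
$$n^{\gamma\log d/\log r}\le N^{3c\gamma/\theta}=N^\delta.$$
The assumed algorithm would therefore contradict (H). ∎

**Proof of Theorem 2.** For the first statement, take $d=4$ and a sufficiently large constant $k$.

With $d=4$ and $k=1$, the graph has bounded degree. It is NP-hard to distinguish $\alpha\ge n/3$ from $\alpha\le4^{-\theta}n/3$. This excludes a PTAS for MIS, and also for Min Vertex Cover, whose optimum is $n-\alpha$.

For Min Dominating Set, form $J'$ by adding, for each edge of $J$, a new vertex adjacent to both its ends. As $J$ has no isolated vertex, the domination number of $J'$ equals the vertex cover number of $J$. By (2), this number is either $2\cdot2^h$ or at least $(2+\eta)2^h$.

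Place each new vertex over the same $x$ as one of its neighbors. Lemma 11 then shows that $J'$ is $O(1)$-triangular. By Lemma 12(b), its $L$-subdivision has a 4-sequence when $L$ is a sufficiently large constant multiple of 6.

Replacing an edge $uv$ by a path $u,p_1,p_2,p_3,v$ raises the domination number by exactly one:

- To an old dominating set, add $p_3$ if it contains $u$. Otherwise add $p_1$ if it contains $v$, and $p_2$ if it contains neither.
- A new dominating set contains some $p_i$. If it contains at least two, replace them by $u$. If it contains exactly one, delete it. This is valid because choosing only $p_1$ forces $v$ into the set, and choosing only $p_3$ forces $u$.

So the subdivision adds exactly $L|E(J')|/3=O(2^h)$ to the optimum, and a constant multiplicative gap remains. ∎

## 6. The matching algorithms

In this section vertices have nonnegative weights. Our first lemma gives a balanced partition with a one-sided homogeneity property, with no loss in $d$. A similar property appears in the right module partitions of [16].

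**Lemma 15.** Given an $n$-vertex graph with a $d$-sequence and an integer $t\ge1$, one can compute in polynomial time a vertex partition $B_1,\dots,B_p$ such that:

- $p\le2t+1$, and $|B_i|\le\max\{1,n/t\}$ for all $i$;
- for each $i$, all but at most $d$ indices $l>i$ have the property that every vertex of $B_l$ is complete or anticomplete to $B_i$.

*Proof.* If $n\le2t$, use singletons. Otherwise put $s=n/(2t)>1$. Declare all vertices *live*, and run the sequence. Whenever a merge creates a part with at least $s$ live vertices, make these vertices the next block and declare them dead. Any vertices still live at the end form one last block.

Between steps, every part has fewer than $s$ live vertices. So every block has fewer than $2s$ vertices. Every block except possibly the last has at least $s$ vertices. This proves the first item.

Suppose that $B_i$ is created inside a part $P$. All vertices of later blocks lie outside $P$. Each of them is complete or anticomplete to $P$, unless it lies in one of the at most $d$ red neighbors of $P$. The live vertices of any one red neighbor stay in a common part from then on, so they all enter the same block. This proves the second item. ∎

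**Proposition 16.** Let $t\ge2$ and $j\ge1$ be integers. On graphs with at most $t^j$ vertices given with a $d$-sequence, weighted MIS has a $(d+1)^{j-1}$-approximation in time $2^{O(jt)}$ times a polynomial in the input size.

*Proof.* For $j=1$, use brute force. For $j>1$, apply Lemma 15, whose blocks have at most $t^{j-1}$ vertices. For each $Z\subseteq[p]$ and $i\in Z$, let
$$B_i^Z=\{v\in B_i:\ v\text{ has no neighbor in any }B_l\text{ with }l\in Z,\ l<i\}.$$
Recurse on each $B_i^Z$ with parameter $j-1$. For fixed $Z$, these sets are pairwise anticomplete, so the union of their solutions is independent. Return the heaviest such union. Each call makes $2^{O(t)}$ recursive calls, which gives the time bound.

Join two indices if they form an exception in Lemma 15. The resulting graph is $d$-degenerate, hence $(d+1)$-colorable. Let $S$ be an optimal independent set. The blocks of some color carry at least a $1/(d+1)$ fraction of its weight. Let $Z$ index the blocks of that color that meet $S$.

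Take $l<i$ in $Z$ and $v\in S\cap B_i$. Then $v$ is nonadjacent to a vertex of $S\cap B_l$, so it is anticomplete to $B_l$. Thus $S\cap B_i\subseteq B_i^Z$ for every $i\in Z$. The ratio follows by induction. ∎

**Proof of Theorem 3(b).** Use Proposition 16 with $j=\lfloor\log r/\log(d+1)\rfloor+1$ and $t=\lceil n^{1/j}\rceil$. Then $(d+1)^{j-1}\le r$ and $1/j<\log(d+1)/\log r$. ∎

To reach polynomial time, we use Proposition 16 as the base case of the recursion in [2]. That recursion rests on the following result.

> **Balanced partitions [2].** For each $d$ there is an integer $\kappa\ge1$ with the following property. Given an $m$-vertex graph with a $d$-sequence, one can compute in polynomial time a partition into $\lfloor\sqrt m\rfloor$ parts, each with at most $\kappa\sqrt m$ vertices and at most $\kappa$ red neighbors.

**Proof of Theorem 1(b).** One recursive step works as follows.

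1. Compute a balanced partition, and recursively find an independent set $S_P$ in each part $P$.
2. Color the parts with $\kappa+1$ colors so that red neighbors get different colors.
3. For each color, choose one vertex from each part $P$ of that color and give it the weight of $S_P$. Recursively solve the subgraph induced by these representatives, and replace each selected representative by its set $S_P$.
4. Return the best of the resulting sets.

Two parts of the same color are complete or anticomplete to each other, so the output is independent. Some color carries at least a $1/(\kappa+1)$ fraction of an optimal solution. Hence, if the recursive calls have ratio $\rho$, this step has ratio $(\kappa+1)\rho^2$. All calls are on induced subgraphs, which inherit $d$-sequences. By induction, a call at depth $i$ has at most $\kappa^2n^{2^{-i}}$ vertices.

Choose an integer $K\ge1$ with $(d+1)^K\ge\kappa+1$. We may assume that $n$ is large in terms of $d$. Stop the recursion at the least depth $\ell$ with $n^{2^{-\ell}}\le(\log n)^{2K}$. By minimality,
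$$2^\ell\le\frac{\log n}{K\log\log n}.$$
The leaves have at most $\lceil\log n\rceil^{2K+1}$ vertices. Proposition 16 solves each of them with ratio $\rho_*=(d+1)^{2K}$ in time $n^{O(K)}$. The overall ratio is at most
$$\big((\kappa+1)\rho_*\big)^{2^\ell}\le(d+1)^{3K2^\ell}\le n^{3\log(d+1)/\log\log n}.\tag{3}$$
A call at depth $i$ makes at most $3\kappa n^{2^{-i-1}}$ recursive calls. So there are at most $(3\kappa)^\ell n$ leaves. Since $\ell\le\log\log n$, the running time is polynomial.

For Min Coloring, repeatedly remove an approximate maximum independent set and give it a new color. With MIS ratio $\rho$, each step removes at least a $1/(\rho\chi)$ fraction of the remaining vertices. So at most $\rho\chi(1+\ln n)$ colors are used. For large $n$, the factor $1+\ln n$ is absorbed by replacing 3 with 4 in (3). ∎

## 7. Sharpness of the hypotheses

**Twin-width 4 is the threshold.** Graphs of twin-width at most 3 exclude a fixed graph as an induced minor; see [5, Section 2]. Bonnet and Chang [17] give a quasipolynomial-time approximation scheme for weighted MIS on every such class. Use it with ratio $\rho_*=2$ at the leaves of the recursion above. The leaves have polylogarithmic size, so the total time is polynomial. The resulting ratio is at most $(2\kappa+2)^{\log n/(K\log\log n)}$, where $K$ can be any constant. Thus, on graphs given with a 3-sequence, both problems have a polynomial-time $n^{\gamma/\log\log n}$-approximation for every $\gamma>0$.

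**NP-hardness stops at constant ratios.** By Theorem 3(b), or by the trade-off in [2], every ratio $r(n)\to\infty$ for MIS is achievable in time $2^{O(n^\varepsilon)}$ for every $\varepsilon>0$. NP-hardness of such a ratio on graphs given with a $d$-sequence, for fixed $d$, would therefore refute (H).
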